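\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\title{Stochastic Persistence in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the invasion criterion for coexistence for stochastic reaction-diffusion systems on the whole of $\R^d$, with any number of species and without a comparison principle. To each homogeneous stationary community we attach the local growth rates of the missing species, which are free energies of directed polymers. If every incomplete community can be invaded, then all species persist from every initial condition that contains them. Persistence holds almost surely, with power-law bounds on low densities, and throughout a region that expands linearly in time. The proof does not use a projective process. As examples we treat Lotka-Volterra food webs, we show that environmental noise lets arbitrarily many species coexist on a single resource, and we find the exact threshold and spreading speed for a noisy predator-prey system.
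\end{abstract}

\maketitle

\section{Introduction}

In a model of interacting populations, a species that is absent remains absent. The configurations in which some species is missing therefore form an invariant set, and a basic question is whether this set repels nearby trajectories. Ecologists answer it with the invasion criterion. They let each incomplete community settle into a statistical equilibrium, introduce the missing species at negligible density, and predict coexistence if the newcomers grow. Stochastic persistence is the theory that turns this recipe into theorems.

For well-mixed populations the theory is mature. It grew out of the average Lyapunov functions of Hofbauer and Hutson \cite{Hof,Hut}, and it covers random difference equations and SDEs \cite{SBA,Ben,HN18} as well as finitely many patches \cite{RS}. Random parabolic systems on bounded domains were treated in \cite{MSZ}, and a scalar SPDE on the circle in \cite{KKMS}. F\"oldes and Stacy \cite{FS} recently built a general framework for infinite-dimensional Markov processes, which includes reaction-diffusion SPDEs on bounded domains. Hairer and Stacy \cite{HS} have since obtained multiple invariant measures for degenerately forced fluids on a torus. All of these results concern a habitat of finite size.

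Spatial coexistence theory in ecology, however, is about extended landscapes \cite{Ch85,Ch00}. The rigorous results that we know in infinite volume rely on special structure. Durrett \cite{Dur} shows that mutual invadability implies coexistence for particle systems with fast stirring, by comparison with a deterministic PDE. Ducrot, Giletti and Matano \cite{DGM} find spreading speeds for deterministic predator-prey systems. For a single population without interactions, survival in a space-time random environment is governed by the free energy of a directed polymer \cite{CY,GM}. We are not aware of a general invasion theorem for interacting species that disperse locally in an unbounded random environment.

The goal of this paper is to prove such a theorem. We consider the system
\begin{equation}\label{eq:spde}
du_i=\big[D_i\Delta u_i+\beta_i\cdot\nabla u_i+u_if_i(u)\big]dt+u_i\,dW_i,\qquad x\in\R^d,\quad 1\le i\le m,
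\end{equation}
where the noise is white in time and homogeneous in space. The diffusivities are arbitrary, the noises may be correlated or degenerate, and the system need not preserve any order. The incomplete communities may have many stationary states, and we assume no mixing for them. Theorem \ref{thm:main} states that if every homogeneous incomplete community can be invaded, then
\[
\limsup_{t\to\infty}\ \sup_{|x|\le c_0t}\ \Prb\big(\min_iu_i(t,x)<\delta\big)\le C\delta^\theta
\]
for every initial condition containing all species, including compactly supported ones. The constants do not depend on the initial condition.

Three obstacles separate this problem from the one on a bounded domain.
\begin{enumerate}[label=(\roman*)]
\item The method of \cite{FS} splits an invader into its total mass and its profile, and proves tightness for the profile (the projective process). On $\R^d$ a normalized profile has no stationary law even for the heat equation.
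\item A bounded window is not a closed system. Individuals enter it from far away, and it may sit on an interface between two different communities.
\item The growth rate of the mean density is not the right invasion rate. The mean can be carried by rare peaks that no fixed observer sees.
\end{enumerate}

Our Lyapunov function is built from the logarithm of the \emph{minimum} of each density over a unit ball. Its increments are bounded below by a superadditive functional of the environment that does not involve the invader's profile. It therefore extends lower semicontinuously to the extinction set, and this replaces the projective process. (Semicontinuous extensions go back to \cite{Hut} in the deterministic theory.) Averaging over large space-time boxes removes interfaces, so only homogeneous states need to be examined. A barrier of Keller-Osserman type bounds all densities in terms of the nearby noise, which makes the estimates uniform in the configuration outside the window. The last step, from an averaged drift to a drift for an exponential, follows \cite{Ben,HN18}.

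We apply the theorem to the following problems.
\begin{itemize}
\item \emph{Lotka-Volterra food webs} (Section \ref{ex:lv}). A feasible Volterra-Lyapunov stable web persists on $\R^d$, for arbitrary diffusivities, under an explicit bound on the noise.
\item \emph{Many species on one resource} (Section \ref{ex:storage}). Without spatial structure, this kind of noise does not prevent competitive exclusion \cite{HN20}. On $\R^d$ it does. If the growth rates are close and the noises are independent and of small size $\sigma$, then $N$ species coexist for $N\le c/\sigma$ when $d=1$, for $N\le e^{c/\sigma^2}$ when $d=2$, and for every $N$ when $d\ge3$. This is a rigorous version, with local dispersal, of the spatial storage effect proposed by Chesson \cite{Ch85}.
\item \emph{A predator-prey system} (Section \ref{ex:pp}). Here our criterion is sharp. It gives the exact survival threshold and the exact speed of the coexistence region.
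\end{itemize}

Our noise is smooth in space and linear in the density, so we do not recover the rougher noises that \cite{FS} allows on bounded domains. In general the criterion is only sufficient. We do not treat critical cases or uniqueness of the coexistence state.

Section \ref{sec:def} contains the setup and Assumptions \ref{as:noise}--\ref{as:inv}. The general results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:poly} gives tools for estimating invasion rates, and Section \ref{sec:ex} contains the examples.

\section{Definitions and Assumptions}\label{sec:def}

We write $B_r(x)$ for the closed ball, $B_r=B_r(0)$, and $\avg$ for an average with respect to Lebesgue measure. Constants $c,C>0$ may change from line to line.

\subsection{The Equation and Its Solutions}
Fix $D_i>0$ and $\beta_i\in\R^d$. Equation \eqref{eq:spde} is understood in the It\^o sense.

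\begin{ass}\label{as:noise}
$W=(W_1,\dots,W_m)$ is a centered Gaussian field with
\[
\E[W_i(t,x)W_j(s,y)]=(t\wedge s)\,q_{ij}(x-y),\qquad q_{ij}\in C^\infty(\R^d).
\]
\end{ass}

Thus $W$ is a Brownian motion in $C^k(B)$ for every $k$ and every ball $B$. By Fernique's theorem,
\begin{equation}\label{eq:fern}
\Prb\Big(\sup_{s\le\tau}\|W(s)\|_{C^k(B)}>y\Big)\le Ce^{-cy^2/\tau},
\end{equation}
and its H\"older norms in time of order less than $1/2$ also have Gaussian tails.

\begin{ass}\label{as:f}
The map $f:[0,\infty)^m\to\R^m$ is Lipschitz, and there are $K,\kappa>0$ such that
\[
f_i(u)\le K\Big(1+\sum_{j<i}u_j\Big)-\kappa u_i\qquad\text{for all $i$ and $u$.}
\]
\end{ass}

So each species limits itself, and it may profit without bound from species of lower index. Fix a time $s$ and set $w=W-W(s)$ and $\tilde u_i=e^{-w_i}u_i$. It\^o's formula converts \eqref{eq:spde} into
\begin{equation}\label{eq:pde}
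\partial_t\tilde u_i=e^{-w_i}(D_i\Delta+\beta_i\cdot\nabla)(e^{w_i}\tilde u_i)+\big(f_i(u)-\tfrac12q_{ii}(0)\big)\tilde u_i .
\end{equation}
The choice of $s$ does not affect the validity of \eqref{eq:pde}.

\begin{deff}
A \emph{solution} is a pair $(u,W)$ on a filtered probability space, where $W$ is an $(\F_t)$-Wiener process as in Assumption \ref{as:noise}, the field $u:(0,\infty)\times\R^d\to[0,\infty)^m$ is continuous and adapted, and \eqref{eq:pde} holds classically. No initial condition or growth condition is imposed.
\end{deff}

\begin{prop}\label{prop:wp}
Almost surely, for every continuous $u_0\ge0$ with $u_0(x)=O(|x|^{1/2})$ at infinity, \eqref{eq:pde} has a unique nonnegative solution with initial value $u_0$. It is the locally uniform limit of the solutions of the Dirichlet problems on $B_n$, with $u_0$ cut off near $\partial B_n$.
\end{prop}

\subsection{Homogeneous States}
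Let $\mathcal P$ be the Polish space of pairs $(u,W)$ on $\R\times\R^d$ with $W(0,\cdot)=0$. Here $u\ge0$ is continuous, with the topology of locally uniform convergence, and $W$ belongs to the completion of the smooth functions in the seminorms of $C^{1/4}([-n,n];C^3(B_n))$, $n\geq 1$. The shifts
\[
\Sh_{t,x}(u,W)=\big(u(t+\cdot,x+\cdot),\ W(t+\cdot,x+\cdot)-W(t,x+\cdot)\big)
\]
are continuous on $\mathcal P$.

\begin{deff}
A \emph{state} is a probability measure $\mu$ on $\mathcal P$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\mu$ is invariant under all shifts, and \eqref{eq:pde} holds on $\R\times\R^d$ almost surely.
\item For each $s$, the process $W(s+\cdot)-W(s)$ has the law in Assumption \ref{as:noise}. It is independent of the values of $u$ and the increments of $W$ up to time $s$.
\end{enumerate}
We write $\St$ for the set of states, and $\St_0$ for the set of \emph{boundary states}, those under which $\prod_iu_i(0,0)=0$ almost surely.
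\end{deff}

In other words, a state is a solution of \eqref{eq:spde} that is stationary in time and in space.

\begin{lem}\label{lem:states}
The sets $\St$ and $\St_0$ are convex and compact. Under a state, almost surely each species is either \emph{absent} ($u_i\equiv0$) or \emph{present} ($u_i>0$ everywhere). Conditioning a state on the set of present species gives a state.
\end{lem}

We call a state \emph{pure} if its set of present species is deterministic.

\subsection{Invasion Rates}
Fix $i$ and a pair $(u,W)$. Let $X$ be the diffusion with generator $D_i\Delta+\beta_i\cdot\nabla$, with expectation $\mathbf E_x$. For $s<t$, a ball $\mathcal O$ or $\mathcal O=\R^d$, and $\phi\ge0$, define
\begin{align}
\G^{\mathcal O}_{s,t}\phi(x)&=\mathbf E_x\big[\phi(X_{t-s})\,\Id_{\{X\text{ stays inside }\mathcal O\}}\,e^{\En}\big],\label{eq:fk}\\
\En&=w_i(t,x)+\int_0^{t-s}\nabla w_i(t-r,X_r)\cdot dX_r\notag\\
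&\qquad+\int_0^{t-s}\big(D_i\Delta w_i+f_i(u)-\tfrac12q_{ii}(0)\big)(t-r,X_r)\,dr,\notag
\end{align}
where $w=W-W(s)$. Apply the Girsanov and Feynman-Kac formulas to \eqref{eq:pde}. They show that for a ball $\mathcal O$, $\G^{\mathcal O}_{s,t}$ is the solution operator of the linear equation
\[
dv=[D_i\Delta v+\beta_i\cdot\nabla v+f_i(u)v]\,dt+v\,dW_i
\]
with zero boundary values. These operators compose in time and increase with $\mathcal O$. If $u$ solves \eqref{eq:pde}, then $u_i(t)\ge\G^{\mathcal O}_{s,t}u_i(s)$. For $T\ge1$ and $3\le R<\infty$ set
\[
\ell_i(t,x)=\log\min_{B_1(x)}u_i(t,\cdot),\qquad Y_i^{T,R}=\log\min_{B_1}\G^{B_R}_{0,T}\Id_{B_1},
\]
and let $Y_i^{T,\infty}$ be the increasing limit as $R\to\infty$. Then
\begin{equation}\label{eq:super}
\ell_i(T,0)\ge\ell_i(0,0)+Y_i^{T,R},\qquad Y_i^{T+T',R}\ge Y_i^{T,R}+Y_i^{T',R}\circ\Sh_{T,0}.
\end{equation}
For finite $R$, formula \eqref{eq:fk} shows that $Y_i^{T,R}$ is continuous on $\mathcal P$.

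\begin{deff}
The \emph{invasion rate} of species $i$ in the state $\mu$ is
\[
r_i(\mu)=\lim_{T\to\infty}\frac1T\E_\mu\big[\Id_{\{u_i\equiv0\}}Y_i^{T,\infty}\big]=\sup_{T\ge1}\frac1T\E_\mu\big[\Id_{\{u_i\equiv0\}}Y_i^{T,\infty}\big]\in(-\infty,\infty].
\]
\end{deff}

The limit exists and equals the supremum by \eqref{eq:super}, the lower bound in Lemma \ref{lem:local} below, and Fekete's lemma. Thus $r_i(\mu)$ is the rate at which a small localized introduction grows at the place where it was made. It is affine in $\mu$, and it is zero if species $i$ is present almost surely.

\begin{ass}\label{as:inv}
$\max_ir_i(\mu)>0$ for every $\mu\in\St_0$.
\end{ass}

\begin{rem}\label{rem:pure}
By Lemma \ref{lem:states}, Assumption \ref{as:inv} holds if there are $p_i>0$ with $\sum_ip_ir_i(\mu)>0$ for every pure boundary state. In particular it holds if, in every pure boundary state, each absent species has a positive rate. For two species this is mutual invasibility.
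\end{rem}

\section{Main General Results}\label{sec:main}

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:noise}--\ref{as:inv} there are $\theta,c_0,C>0$ with the following properties. Let $(u,W)$ be any solution such that, almost surely, no $u_i(1,\cdot)$ vanishes identically.
\begin{enumerate}[label=(\roman*)]
\item For every $\delta>0$,
\[
\limsup_{t\to\infty}\ \sup_{|x|\le c_0t}\ \Prb\big(\min_iu_i(t,x)<\delta\big)\le C\delta^\theta .
\]
\item For every $x\in\R^d$, almost surely
\[
\limsup_{t\to\infty}\frac1t\int_1^t\sum_i\big(u_i(s,x)+u_i(s,x)^{-\theta}\big)\,ds\le C .
\]
\item There is a state in which all species are present. Every such state satisfies $\mu(\min_iu_i(0,0)<\delta)\le C\delta^\theta$.
\end{enumerate}\end{thm}

By the strong maximum principle, the hypothesis on $u$ holds whenever each species has a nonzero initial value. Moving frames give more information on the region that is filled.

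\begin{cor}\label{cor:frames}
Let $\mathcal V\subset\R^d$ be compact. Suppose Assumptions \ref{as:noise} and \ref{as:f} hold, and that for each $v\in\mathcal V$ Assumption \ref{as:inv} holds with the drifts $\beta_i+v$. Then Theorem \ref{thm:main}(i) holds with the supremum taken over $x\in t\mathcal V$.
\end{cor}

\begin{proof}
The field $u(t,x+vt)$ solves \eqref{eq:spde} with drifts $\beta_i+v$ and noise $\int_0^tW(ds,x+vs)$, which has the same law as $W$. Theorem \ref{thm:main}(i) therefore covers a ball of velocities around each $v\in\mathcal V$. Finitely many of these balls cover $\mathcal V$.
\end{proof}

The theorem rests on two lemmas, proved in Section \ref{sec:proofs}. The first needs only Assumptions \ref{as:noise} and \ref{as:f}. It controls a solution from above and from below by the nearby noise alone.

\begin{lem}\label{lem:local}
For each $R\ge1$ there is a function $\zeta_R\ge0$ of the noise increments on $[0,1]$, with a finite exponential moment, such that $\zeta_R(n,z)=\zeta_R\circ\Sh_{n,z}$ has the following properties. For every solution, $z\in\R^d$, and integer $n\ge1$,
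\begin{equation}\label{eq:upper}
\sup_{B_{R+2}(z)}|u(n)|\le\zeta_R(n-1,z),\qquad\int_n^{n+1}\sup_{B_{R+2}(z)}|u(s)|\,ds\le\zeta_R(n-1,z)+\zeta_R(n,z).
\end{equation}
For $1\le s\le t-1$, $x\in B_{R+1}(z)$, and $\phi\ge0$,
\begin{equation}\label{eq:harnack}
\G^{B_{R+2}(z)}_{s,t}\phi(x)\ge\exp\Big(-\sum_{k=\lfloor s\rfloor-1}^{\lceil t\rceil-1}\zeta_R(k,z)\Big)\frac1{|B_1|}\int_{B_{R+1}(z)}\phi .
\end{equation}
In particular, for $x,x'\in B_R(z)$,
\begin{equation}\label{eq:step}
\ell_i(t,x')\ge\ell_i(s,x)-\sum_{k=\lfloor s\rfloor-1}^{\lceil t\rceil-1}\zeta_R(k,z).
\end{equation}
Under a state, the same bounds hold without the restrictions $n\ge1$ and $s\ge1$.
\end{lem}

Set $L_i(n,x)=\ell_i(n,x)-\zeta_1(n-1,x)$. This variable is $\F_n$-measurable, and $L_i\le0$ by \eqref{eq:upper}.

\begin{lem}\label{lem:drift}
Under Assumptions \ref{as:noise}--\ref{as:inv} there are weights $p_i>0$ with sum $1$, positive integers $T,n_1$, and $\theta_0,C>0$ such that
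\[
V(n,z)=-\avg_{x\in B_T(z)}\sum_ip_iL_i(n,x)
\]
satisfies
\begin{equation}\label{eq:drift}
\E\big[e^{\theta V(n+n_1,z)}\,\big|\,\F_n\big]\le(1-\theta/2)\,e^{\theta V(n,z)}+C
\end{equation}
for every solution as in Theorem \ref{thm:main}, every $\theta\in(0,\theta_0]$, every integer $n\ge1$, and every $z\in\R^d$.
\end{lem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:local}}
We begin with a deterministic bound.

\begin{lem}\label{lem:barrier}
There is $C_0$ with the following property. Suppose $\tau\le1$, $u\ge0$ solves \eqref{eq:pde} on $(t-\tau,t]\times B_1(x)$, and $\|W(s)-W(t)\|_{C^2(B_1(x))}\le1$ for $s\in[t-\tau,t]$. Then $|u(t,x)|\le C_0/\tau$. If moreover $u$ extends continuously to time $t-\tau$ and is bounded there by $M$, then $|u(t,x)|\le C_0(1+M)$. The bound on $u_1$ uses the hypothesis only for $W_1$.
\end{lem}

\begin{proof}
Use \eqref{eq:pde} with $w=W-W(t)$. After shrinking $\tau$ slightly, we may assume that $u$ is bounded on the cylinder. Let
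\[
\Psi(s,y)=(s-t+\tau)^{-1}+(1-|y-x|^2)^{-2}.
\]
Then $\Psi\ge1$, $\Psi$ is infinite on the parabolic boundary, and $|\partial_s\Psi|+|\nabla\Psi|+|\Delta\Psi|\le C\Psi^2$. Suppose that $\tilde u_j\le A_j\Psi$ for $j<i$. By Assumption \ref{as:f},
\[
\partial_s\tilde u_i\le D_i\Delta\tilde u_i+C|\nabla\tilde u_i|+C\Psi\tilde u_i-\kappa e^{-1}\tilde u_i^2,
\]
where $C$ depends on $A_1,\dots,A_{i-1}$. At a first point where $\tilde u_i=A_i\Psi$, this would give $\kappa e^{-1}A_i^2\Psi^2\le CA_i\Psi^2$, which is false for large $A_i$. By induction $\tilde u_i\le A_i\Psi$ for all $i$, and $\Psi(t,x)\le2/\tau$. For the second bound, replace the first term of $\Psi$ by $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
By translation we take $z=0$. All oscillations of $W$ below are measured in $C^2(B_{R+3})$. Let $o_n$ be the oscillation of $W$ over $[n,n+1]$. For $s\in[n,n+1]$, let $\tau_n(s)$ be the largest $\tau\le1$ such that the oscillation over $[n\vee(s-\tau),s]$ is at most $1/2$. By \eqref{eq:fern}, $\Prb(1/\tau_n(s)>y)\le Ce^{-cy}$. Define
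\[
\zeta_R(n,0)=C_R\Big(1+o_n+\frac1{\tau_n(n+1)}+\int_n^{n+1}\frac{ds}{\tau_n(s)}\Big),
\]
with $C_R$ large. By Jensen's inequality this has a finite exponential moment. Lemma \ref{lem:barrier}, with $\tau=\tau_n(s)\wedge\tau_{n-1}(n)$, gives
\begin{equation}\label{eq:ptwise}
\sup_{B_{R+2}}|u(s)|\le C_0\Big(\frac1{\tau_n(s)}+\frac1{\tau_{n-1}(n)}\Big),\qquad s\in[n,n+1].
\end{equation}
At $s=n$ we may take $\tau=\tau_{n-1}(n)$. This proves \eqref{eq:upper}.

For \eqref{eq:harnack}, first let $1\le t-s\le2$, and condition in \eqref{eq:fk} on $X_{t-s}=y\in B_{R+1}$. The transition density from $x$ to $y$ is bounded below, and so is the probability that the resulting Brownian bridge stays inside $B_{R+2}$. The bridge is a semimartingale whose drift has expected total variation at most $C$. Hence the stochastic integral in $\En$, stopped on exiting $B_{R+2}$, has $L^1$ norm at most $C\sup|\nabla w_i|$. We apply Jensen's inequality conditionally on staying inside, and use $|f_i(u)|\le C(1+|u|)$. It follows that the kernel of $\G^{B_{R+2}}_{s,t}$ on $B_{R+1}\times B_{R+1}$ is at least
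\[
\exp\Big(-C\Big[1+\sup_{r\in[s,t]}\|W(r)-W(s)\|_{C^2(B_{R+2})}+\int_s^t\sup_{B_{R+2}}|u(r)|\,dr\Big]\Big),
\]
with $C$ depending on $R$. For general $t-s\ge1$, split $[s,t]$ into intervals with lengths in $[1,2]$ and compose. Together with \eqref{eq:ptwise}, this gives \eqref{eq:harnack} once $C_R$ is large. Taking $\phi=u_i(s)$ gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:wp}}
Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and fix a bounded time interval. By the Borel-Cantelli lemma, the norm of $W$ in $C^{1/4}_tC^2(B_1(x))$ is almost surely $O(\sqrt{\log(2+|x|)})$. Apply Lemma \ref{lem:barrier} with $\tau$ of order $\log^{-2}(2+|x|)$. It shows that every solution starting from $u_0$ is $O(\langle x\rangle^{1/2})$.

For two such solutions, the differences $\xi_i=e^{-W_i}(u_i-u_i')$ are $O(\langle x\rangle)$ and satisfy
\[
\partial_t\xi_i=D_i\Delta\xi_i+b_i\cdot\nabla\xi_i+\sum_jc_{ij}\xi_j,\qquad|b_i|+|c_{ij}|\le C\langle x\rangle .
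\]
If $A$ is large and $t\le1/A$, there can be no first point at which some $|\xi_i|$ equals $\epsilon\exp((1+At)\langle x\rangle)$. Letting $\epsilon\to0$ and iterating in time gives uniqueness.

The Dirichlet problems on $B_n$ have global nonnegative solutions, since Assumption \ref{as:f} bounds $u_1,\dots,u_m$ successively. By Lemma \ref{lem:barrier} and local parabolic estimates \cite{Lie}, these solutions are locally precompact. Every limit solves \eqref{eq:pde} with initial value $u_0$, so the whole sequence converges. \qed

\subsection{Proof of Lemma \ref{lem:states}}
We regard a solution as an element of $\mathcal P$ by setting $W(t)=0$ for $t\le0$ and replacing $u(t)$ by $u(1)$ for $t\le1$.

\begin{lem}\label{lem:limit}
Let $(u^k,W^k)$ be solutions and let $T_k\to\infty$. Let $\mu_k$ be the law of $\Sh_{t,x}(u^k,W^k)$, averaged over $(t,x)\in[2,T_k]\times B_{T_k}$. Then $(\mu_k)$ is tight, and each of its limit points is a state.
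\end{lem}

\begin{proof}
Lemma \ref{lem:barrier} bounds $u$ on each compact subset of $[1/2,\infty)\times\R^d$ in terms of the modulus of continuity of $W$ nearby. Interior estimates for \eqref{eq:pde} \cite{Lie} then bound the local H\"older norms of $u$ for $t\ge1$, in terms of local norms of $W$. The laws of these bounds are tight, uniformly in the solution and the shift. So $(\mu_k)$ is tight.

The same estimates show that the pairs solving \eqref{eq:pde} on a given open time interval form a closed set. For fixed $s$, the fraction of shifts with $t+s<1$ tends to zero. Hence every limit solves \eqref{eq:pde} for all times. It also has property (ii) of a state, because independence with a prescribed marginal is preserved by weak convergence. Finally, the limit is shift invariant, because the sets $[2,T_k]\times B_{T_k}$ are asymptotically invariant under translations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:states}]
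The argument above shows that $\St$ is tight and closed, and it is clearly convex. The subset $\St_0$ is convex, and it is closed by the Portmanteau theorem.

If $u_i(t,x)=0$, the strong maximum principle gives $u_i=0$ on $(-\infty,t]\times\R^d$. So the events $\{u_i(t,\cdot)\equiv0\}$ decrease in $t$. They have equal probabilities, and hence they agree almost surely. This proves the dichotomy. It also shows that the set of present species is shift invariant and is determined by $u(s)$ for each $s$. Conditioning on it therefore preserves both properties of a state.
\end{proof}

\subsection{Proof of Lemma \ref{lem:drift}}\label{sec:driftproof}

\emph{Step 1: a semicontinuous increment.} Let $T_0=2^j$ with $j\ge2$. On the closed set of pairs that solve \eqref{eq:pde} for $t>-1$, define
\[
H_i=\begin{cases}\ell_i(T_0,0)-\ell_i(0,0)&\text{if }\ell_i(0,0)>-\infty,\\ Y_i^{T_0,T_0}&\text{otherwise.}\end{cases}
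\]
The function $H_i$ is continuous on the open set $\{\ell_i(0,0)>-\infty\}$. By \eqref{eq:super} it dominates the continuous function $Y_i^{T_0,T_0}$ everywhere, and it equals that function off the open set. So $H_i$ is lower semicontinuous. By \eqref{eq:harnack}, its negative part is bounded by a finite sum of variables $\zeta_1$, and hence is uniformly integrable over $\St$.

For every state $\mu$ and every $t\geq1$ we have
\begin{equation}\label{eq:cob}
\E_\mu\big[\Id_{\{u_i>0\}}(\ell_i(t,0)-\ell_i(0,0))\big]=0 .
\end{equation}
Indeed, if $\ell_i$ is truncated at $\pm M$, the expectation vanishes by stationarity. As $M\to\infty$, the positive and negative parts of the truncated increment increase to those of the true increment. The latter has an integrable negative part by \eqref{eq:step}, so \eqref{eq:cob} follows. Therefore
\[
r_i^{(j)}(\mu):=2^{-j}\E_\mu H_i=2^{-j}\E_\mu\big[\Id_{\{u_i\equiv0\}}Y_i^{2^j,2^j}\big].
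\]
This function is affine, lower semicontinuous, and bounded below on $\St$. It is finite, because \eqref{eq:upper} controls the potential in \eqref{eq:fk}, while with zero potential $\G^{\mathcal O}_{0,T_0}1(0)$ has mean at most $1$. By \eqref{eq:super} and monotone convergence in $R$, it increases to $r_i(\mu)$ as $j\to\infty$.

By Assumption \ref{as:inv}, the increasing open sets $\{\max_ir_i^{(j)}>0\}$ cover the compact set $\St_0$. Fix $j$ for which one of them contains $\St_0$. Then $\min_{\St_0}\max_ir_i^{(j)}>0$. The minimax theorem \cite{Sion} gives a probability vector $p$ with $\min_{\St_0}\sum_ip_ir_i^{(j)}>0$. Since the $r_i^{(j)}$ are bounded below, we may perturb $p$ so that every $p_i>0$.

Put $H=\sum_ip_iH_i$. By Lemma \ref{lem:states} and \eqref{eq:cob}, there is $c_1>0$ such that
\[
\E_\mu H\ge2c_1\,\mu(\text{some species is absent})\qquad\text{for all }\mu\in\St .
\]
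For $b>0$ let $g_b$ be the indicator of the open set $\{\min_i\ell_i(0,0)>-b\}$, and let
\[
h_b=\min(H,b)+2c_1g_b .
\]
The functions $\mu\mapsto\E_\mu h_b$ are lower semicontinuous. As $b\to\infty$ they increase to a limit which is at least $2c_1$. By compactness of $\St$ we can fix $b$ such that $h=h_b$ satisfies
\begin{equation}\label{eq:hpos}
\E_\mu h>c_1\qquad\text{for all }\mu\in\St .
\end{equation}

\emph{Step 2: a uniform bound on large boxes.} We claim that for all large $T$ and every solution,
\begin{equation}\label{eq:box}
\E\avg_{(t,x)\in[2,T]\times B_T}h\circ\Sh_{t,x}\ge c_1 .
\end{equation}
Otherwise there are solutions that violate \eqref{eq:box} with $T_k\to\infty$. By Lemma \ref{lem:limit}, a subsequence of the averaged laws $\mu_k$ converges to a state $\mu$. The function $h$ is lower semicontinuous, and its negative part is uniformly integrable under the $\mu_k$ by \eqref{eq:harnack}. Thus $\E_\mu h\le c_1$, which contradicts \eqref{eq:hpos}.

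Fix an integer $T\geq 3$ so large that \eqref{eq:box} holds and
\begin{equation}\label{eq:chooseT}
c_1(T-2)/T_0-3(T_0+2)\E\zeta_1\ge1 .
\end{equation}
Set $n_1=T+T_0+1$.

\emph{Step 3: the drift.} Shift coordinates so that $(n,z)$ becomes $(0,0)$. The solution now exists for $t>-1$, and all species are strictly positive for $t\ge0$. Write $\ell=\sum_ip_i\ell_i$, $L=\sum_ip_iL_i$, $V(k)=V(k,0)$, and
\[
J=\frac1{T_0}\int_2^T\avg_{x\in B_T}h\circ\Sh_{t,x}\,dt .
\]
Conditioned on any event of $\F_0$ with positive probability, the pair $(u,W)$ after time $0$ is again a solution. Hence \eqref{eq:box} gives $\E[J|\F_0]\ge c_1(T-2)/T_0$.

For each $x$ the increments telescope:
\[
\int_2^TH\circ\Sh_{t,x}\,dt=\int_T^{T+T_0}\ell(t,x)\,dt-\int_2^{2+T_0}\ell(t,x)\,dt .
\]
By \eqref{eq:step} with $R=1$,
\begin{align*}
\ell(t,x)&\ge L(0,x)-\sum_{k=0}^{T_0+1}\zeta_1(k,x),&&t\in[2,2+T_0],\\
L(n_1,x)&\ge\ell(t,x)-2\sum_{k=T-1}^{n_1-1}\zeta_1(k,x),&&t\in[T,T+T_0].
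\end{align*}
Let $\mathcal R$ be the total of these two error terms, averaged over $x\in B_T$. It is independent of $\F_0$, and $\E\mathcal R=3(T_0+2)\E\zeta_1$. There are now two cases.

If $g_b\circ\Sh_{t,x}=0$ throughout $[2,T]\times B_T$, then $h\le H$ there, and the last three displays give
\[
V(n_1)\le V(0)-(J-\mathcal R).
\]
Otherwise all species satisfy $\ell_i(t,x)>-b$ at some point of $[2,T]\times B_T$. Then \eqref{eq:step} with $R=T$ gives
\[
V(n_1)\le\mathcal R':=b+\sum_{k=1}^{n_1-1}\zeta_T(k,0)+\avg_{x\in B_T}\zeta_1(n_1-1,x).
\]
In both cases,
\begin{equation}\label{eq:twocases}
e^{\theta V(n_1)}\le e^{\theta V(0)}e^{-\theta(J-\mathcal R)}+e^{\theta\mathcal R'}.
\end{equation}

The variable $\mathcal R'$ is independent of $\F_0$ and has a finite exponential moment. The variable $J$ is bounded above by a constant. By \eqref{eq:harnack}, it is bounded below by minus a finite sum of spatial averages of variables $\zeta_1(k,x)$ with $k\ge1$. So $|J-\mathcal R|$ is dominated by a variable that is independent of $\F_0$ and has a finite exponential moment. Also $\E[J-\mathcal R|\F_0]\ge1$ by \eqref{eq:chooseT}. The inequality $e^{-y}\le1-y+y^2e^{|y|}$ now gives
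\[
\E[e^{-\theta(J-\mathcal R)}|\F_0]\le1-\theta+C\theta^2\le1-\theta/2
\]
for small $\theta$. Taking conditional expectations in \eqref{eq:twocases} proves \eqref{eq:drift}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Fix a small $\theta_1\le\theta_0$ and put $\rho=1-\theta_1/2$. Let $A_M=\{\min_i\ell_i(1,0)\ge-M\}\in\F_1$. By the strong maximum principle, $\Prb(A_M)\to1$ as $M\to\infty$.

Given $z$, let $n_0=\lceil|z|\rceil+2$. Use \eqref{eq:step} with $R=1$ to move from $(1,0)$ to $(n_0-1,z)$ in unit time steps. Then use it once with $R=T$ to reach every point of $B_T(z)$ at time $n_0$. On $A_M$, this bounds $V(n_0,z)$ by $M$ plus a sum of noise variables, with two terms for each unit time interval. Terms from different intervals are independent, so
\[
\E[\Id_{A_M}e^{\theta_1V(n_0,z)}]\le e^{\theta_1M}C^{1+|z|}.
\]
Iterating \eqref{eq:drift}, we obtain
\begin{equation}\label{eq:iter}
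\E\big[\Id_{A_M}e^{\theta_1V(n_0+kn_1,z)}\big]\le\rho^ke^{\theta_1M}C^{1+|z|}+C',
\end{equation}
where $C'$ does not depend on $M$, $z$, or the solution.

Since $L_i\le0$, for each $n$ and $i$ there is $x\in B_T(z)$ with $\ell_i(n,x)\ge-V(n,z)/p_i$. So \eqref{eq:step} gives
\begin{equation}\label{eq:back}
-\log u_i(t,z)\le\frac{V(n,z)}{p_i}+\sum_{k=n-1}^{n+n_1}\zeta_T(k,z),\qquad t\in[n+1,n+n_1+1].
\end{equation}

(i) For large $t$ and $|z|\le c_0t$, choose $n=n_0+kn_1$ so that \eqref{eq:back} applies. If $c_0$ is small, the first term in \eqref{eq:iter} tends to zero as $t\to\infty$, uniformly in $z$. Take $\theta\le\theta_1\min_ip_i/4$ small. By \eqref{eq:back} and the Cauchy-Schwarz inequality,
\[
\limsup_{t\to\infty}\sup_{|z|\le c_0t}\E[\Id_{A_M}u_i(t,z)^{-\theta}]\le C,
\]
with $C$ independent of $M$. Apply Markov's inequality and let $M\to\infty$.

(ii) Take $z=x$ and $\xi_k=\Id_{A_M}e^{\theta_1V(n_0+kn_1,x)/2}$. By \eqref{eq:iter}, $(\xi_k)$ is bounded in $L^2$. By \eqref{eq:drift} and Jensen's inequality,
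\[
\E[\xi_{k+1}|\F_{n_0+kn_1}]\le\sqrt\rho\,\xi_k+C .
\]
The strong law for martingale differences bounded in $L^2$ then gives, almost surely,
\[
\limsup_{n\to\infty}\frac1n\sum_{k<n}\xi_k\le\frac C{1-\sqrt\rho}.
\]
On $A_M$, \eqref{eq:back} bounds $u_i(t,x)^{-\theta}$ by $\xi_k+\exp(2\theta\sum\zeta_T)$ on the $k$th block of time. The second terms form a stationary, finitely dependent sequence, which is integrable for small $\theta$. This proves the bound on $u_i^{-\theta}$ after letting $M\to\infty$. The bound on $u_i$ follows from \eqref{eq:upper} and the law of large numbers.

(iii) The solution starting from $u_i\equiv1$ is translation invariant in law. By (i) and the Portmanteau theorem, any state obtained from it through Lemma \ref{lem:limit} has all species present. The tail bound follows by applying (i) to the state itself. \qed

\section{Application: Invasion Rates and Directed Polymers}\label{sec:poly}

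In this section we bound $r_i(\mu)$ from below by quantities that involve only one-point averages under $\mu$. We first rewrite \eqref{eq:fk} on the time interval $[0,T]$. Since $X$ is independent of the noise, the It\^o-Wentzell formula gives
\begin{equation}\label{eq:polymer}
\En=\int_0^TW_i(dt,X_{T-t})-\tfrac12q_{ii}(0)T+\int_0^Tf_i(u(t,X_{T-t}))\,dt .
\end{equation}
For a fixed path, the first term is a centered Gaussian variable with variance $q_{ii}(0)T$. Thus $\G$ is the partition function of a directed polymer. Define
\[
\gamma_i=\lim_{T\to\infty}\frac1T\E Y_i^{T,\infty},\qquad\text{computed with $f_i\equiv0$ and $\beta_i=0$.}
\]
This is the free energy of the Brownian polymer in the environment $W_i$ (see \cite{RT,Com}). Jensen's inequality gives $\gamma_i\le0$.

Let $M_T=\int_{B_1}\G^{\R^d}_{0,T}\Id_{B_1}\,dx$. Applying \eqref{eq:harnack} on $[T,T+1]$ gives
\begin{equation}\label{eq:mass}
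\E\log M_T\le\E Y_i^{T+1,\infty}+C,
\end{equation}
under any state, and also with $f_i\equiv0$. By \eqref{eq:super} and \eqref{eq:cob}, the event $\{u_i>0\}$ contributes at most zero to $\E_\mu Y_i^{T,\infty}$. Therefore every state satisfies
\begin{equation}\label{eq:rmass}
r_i(\mu)\ge\limsup_{T\to\infty}\frac1T\E_\mu\log M_T .
\end{equation}

\begin{prop}\label{prop:rates}
Let $\mu$ be a state, and evaluate $u$ at $(0,0)$.
\begin{enumerate}[label=(\roman*)]
\item $\E_\mu[u_if_i(u)]=0$.
\item $r_i(\mu)\ge\E_\mu f_i(u)-\frac12q_{ii}(0)-|\beta_i|^2/(4D_i)$.
\item If species $i$ is absent almost surely and $W_i$ is independent of $(W_j)_{j\ne i}$, then $r_i(\mu)\ge\E_\mu f_i(u)+\gamma_i-|\beta_i|^2/(4D_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
All local moments of $u$ are finite by \eqref{eq:ptwise}. For (i), test \eqref{eq:spde} against a function in $C_c^\infty$, take expectations, and use stationarity.

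Conditioning on the endpoint of $X$, we can write $M_T=\int e^{\En}d\pi_T$. Here $\pi_T$ is a deterministic mixture of laws of Brownian bridges with endpoints in $B_1$. The drift affects only the weights of the bridges, through a factor $\exp(-|\beta_i|^2T/(4D_i)+O(1))$. So the total mass of $\pi_T$ is $\exp(-|\beta_i|^2T/(4D_i)+O(\log T))$. Jensen's inequality for the normalized measure, together with \eqref{eq:polymer} and \eqref{eq:rmass}, proves (ii).

For (iii), instead apply Jensen's inequality to the measure $\pi_T$ tilted by the first two terms of \eqref{eq:polymer}. This measure depends only on $W_i$ during $[0,T]$, and the expected logarithm of its mass is at least $(\gamma_i-|\beta_i|^2/(4D_i))T-o(T)$. By \eqref{eq:upper} and the Borel-Cantelli lemma, $u(0)$ has the growth allowed in Proposition \ref{prop:wp}. Since $u_i\equiv0$, that proposition shows that on $[0,T]$ the field $u$ is a function of $u(0)$ and $(W_j)_{j\ne i}$. Hence it is independent of the tilted measure, and the last term in \eqref{eq:polymer} contributes $T\E_\mu f_i(u)$.
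\end{proof}

The next lemma adapts the fractional moment and second moment methods for polymers \cite{CV,Com}. We drop the index $i$, and we let $Z_T(x)=\G^{\R^d}_{0,T}1(x)$ with $f\equiv0$ and $\beta=0$.

\begin{lem}\label{lem:gamma}
Suppose that $W$ has spatial covariance $\sigma^2q$ with $q(0)=1$.
\begin{enumerate}[label=(\roman*)]
\item For $T\ge1$ and $0<\alpha\le1$, we have $\E\log Z_T(0)\le\gamma T$ and $\E Z_T(0)^\alpha\le e^{\alpha\gamma T+\alpha^2\sigma^2T/2}$.
\item If $q\in L^1(\R^d)$ and $\sigma$ is small, then $|\gamma|\le C\sigma^3$ for $d=1$, $|\gamma|\le Ce^{-c/\sigma^2}$ for $d=2$, and $\gamma=0$ for $d\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two standard facts. First, by \eqref{eq:polymer}, each of $F=\log Z_T(0)$ and $F=\log M_T$ is a $\sigma\sqrt T$-Lipschitz function of the Gaussian noise. Hence \cite{Led}
\begin{equation}\label{eq:conc}
\Var F\le\sigma^2T,\qquad\log\E e^{\alpha F}\le\alpha\E F+\alpha^2\sigma^2T/2 .
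\end{equation}
Second, let $G_T(x,y)$ be the kernel of $\G^{\R^d}_{0,T}$ and let $P_T$ be the heat kernel of $D\Delta$. The law of the field $(x,y)\mapsto G_T(x,y)/P_T(x-y)$ is invariant under separate translations of $x$ and of $y$. This holds because a space-time shear preserves the law of the noise and maps bridges to bridges.

(i) Cover $\R^d$ by the balls $B_1(k)$, $k\in d^{-1/2}\Z^d$, and let $M_T^k=\int_{B_1}\int_{B_1(k)}G_T(x,y)\,dy\,dx$. By shear invariance, $M_T^k$ is stochastically dominated by $Ce^{-|k|^2/(8DT)}M_T$. Since $\alpha\le1$,
\[
\E\Big(\int_{B_1}Z_T\Big)^\alpha\le\sum_k\E(M_T^k)^\alpha\le C(T/\alpha)^{d/2}\,\E M_T^\alpha .
\]
By Jensen's inequality, the logarithm of the left side is at least $\alpha(\E\log Z_T(0)+\log|B_1|)$. Take $\alpha=T^{-1/2}$ and use \eqref{eq:conc} and \eqref{eq:mass}. This gives $\limsup T^{-1}\E\log Z_T(0)\le\gamma$.

Next, $Z_{T+T'}(0)$ is the integral of the stationary field $Z_T$ against an independent measure, whose total mass has the law of $Z_{T'}(0)$. By Jensen's inequality, $\E\log Z_T(0)$ is therefore superadditive in $T$. So it is at most $\gamma T$ for every $T\ge1$. The moment bound follows from \eqref{eq:conc}.

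(ii) We have $\E Z_T(0)=1$ and $\E Z_T(0)^2=\mathbf E\exp(\sigma^2\int_0^Tq(X_t-X'_t)\,dt)$, where $X,X'$ are independent copies of the diffusion. Since $q\in L^1\cap L^\infty$, the quantity
\[
I(T)=\sup_x\mathbf E\int_0^T|q|(x+X_t-X'_t)\,dt
\]
is $O(\sqrt T)$ for $d=1$, $O(\log(2+T))$ for $d=2$, and $O(1)$ for $d\ge3$. If $\sigma^2I(T)\le1/9$, Khasminskii's lemma gives $\E Z_T(0)^2\le9/8$, and so $\Prb(Z_T(0)\ge1/2)\ge1/2$. By \eqref{eq:conc}, Chebyshev's inequality, and (i),
\[
\gamma T\ge\E\log Z_T(0)\ge-\log2-\sigma\sqrt{2T}.
\]
Take $T=c\sigma^{-4}$, $T=e^{c/\sigma^2}$, and $T\to\infty$ in the three cases.
\end{proof}

\section{Examples}\label{sec:ex}

In all three examples the drifts $\beta_i$ are zero. We say that \emph{coexistence occurs} if the conclusions of Theorem \ref{thm:main} hold.

\subsection{Lotka-Volterra Food Webs}\label{ex:lv}
Let $f(u)=b-Au$, where $A_{ii}>0$ and $A_{ij}\ge0$ for $j>i$. This allows competition as well as predation on species of lower index, and Assumption \ref{as:f} holds. Suppose that $A$ is Volterra-Lyapunov stable: there are $\lambda>0$ and a positive diagonal matrix $\mathsf C$ such that $y\cdot\mathsf CAy\ge\lambda|y|^2$. Let $s=(q_{ii}(0))_i$ and $u^*=A^{-1}(b-s/2)$.

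\begin{thm}
Suppose that all entries of $u^*$ are positive, and that
\[
\lambda|u^*-y|^2>\tfrac12\,y\cdot\mathsf Cs\qquad\text{for all }y\in\partial[0,\infty)^m .
\]
Then coexistence occurs, for all diffusivities and all correlations of the noise. In particular, it occurs for small $s$ if $A^{-1}b$ has positive entries.
\end{thm}

\begin{proof}
Let $\mu$ be a pure boundary state and let $\bar u=\E_\mu u\in\partial[0,\infty)^m$. By Proposition \ref{prop:rates}(i),
\[
\bar u\cdot\mathsf C(b-A\bar u)=\E_\mu[(u-\bar u)\cdot\mathsf CA(u-\bar u)]\ge0 .
\]
With $p=\mathsf Cu^*$, Proposition \ref{prop:rates}(ii) gives
\begin{align*}
\sum_ip_ir_i(\mu)&\ge u^*\cdot\mathsf CA(u^*-\bar u)\\
&=(u^*-\bar u)\cdot\mathsf CA(u^*-\bar u)+\bar u\cdot\mathsf C(b-s/2-A\bar u)>0 .
\end{align*}
Apply Remark \ref{rem:pure} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Many Species on One Resource}\label{ex:storage}
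Consider $N$ species limited by the same quantity $U=u_1+\dots+u_N$:
\begin{equation}\label{eq:storage}
du_i=\big[D\Delta u_i+u_i(a_i-U)\big]dt+u_i\,dW_i .
\end{equation}
The $W_i$ are independent with spatial covariance $\sigma^2q$, where $q(0)=1$ and $q\in L^1(\R^d)$. Let $\gamma$ be their common free energy.

\begin{thm}\label{thm:storage}
Fix $d$, $D$, $q$, and $a>0$. There is $\kappa_0>0$ such that coexistence occurs in \eqref{eq:storage} whenever $0<\sigma\le1$, $a_i\le a$ for all $i$, and
\[
a-\min_ia_i+|\gamma|<\frac{\kappa_0\sigma^2}N .
\]
In particular, let $\sigma$ be small and let $0\le a-a_i\le\kappa_0\sigma^2/(2N)$ for all $i$. Then all $N$ species coexist for $N\le c/\sigma$ if $d=1$, for $N\le e^{c/\sigma^2}$ if $d=2$, and for every $N$ if $d\ge3$.
\end{thm}

\begin{rem}
Both the noise and its spatial variation are needed. Suppose that $\sigma=0$ or $q\equiv1$, and that $u_j(0)\le Cu_1(0)$. The maximum principle gives $u_j\le Cu_1\exp((a_j-a_1)t+W_j-W_1)$, so species $j$ dies out as soon as $a_j<a_1$.
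\end{rem}

\begin{proof}
Let $\mu$ be any state, and set $\bar U=\E_\mu U$ and $\eta=a-\bar U$. Summing Proposition \ref{prop:rates}(i) over the species gives $\E_\mu U^2\le a\bar U$. Hence
\begin{equation}\label{eq:var}
\eta\ge0,\qquad\Var U\le a\eta .
\end{equation}
We show that the noise forces $\eta\ge\kappa_0\sigma^2/N$.

Choose $\phi\in C_c^\infty$ with $\phi\ge0$ and $\int\phi=1$, and with support so small that $q(x-y)\ge1/2$ for $x,y$ in the support. Put $\Phi=\int\phi U$ and $\Xi=\int\Delta\phi\,U$. Since $\int\phi U^2\ge\Phi^2$, the drift of $\Phi$ is at most $D\Xi+\Phi(a-\Phi)$. Its quadratic variation grows at rate at least
\[
\frac{\sigma^2}2\sum_i\Big(\int\phi u_i\Big)^2\ge\frac{\sigma^2\Phi^2}{2N}.
\]
It\^o's formula for $\log(a+\Phi)$ and stationarity give
\begin{equation}\label{eq:itolog}
\frac{\sigma^2}{4N}\E_\mu\frac{\Phi^2}{(a+\Phi)^2}\le D\,\E_\mu\frac\Xi{a+\Phi}+\E_\mu\frac{\Phi(a-\Phi)}{a+\Phi}.
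\end{equation}
The function $y\mapsto y(a-y)/(a+y)$ is concave on $[0,\infty)$, so the last term is at most $\bar U\eta/(a+\bar U)\le\eta$. Since $\E_\mu\Xi=0$, the Cauchy-Schwarz inequality and \eqref{eq:var} give
\[
\E_\mu\frac\Xi{a+\Phi}=\E_\mu\frac{\Xi\,(\bar U-\Phi)}{(a+\Phi)(a+\bar U)}\le\frac{\|\Delta\phi\|_{L^1}\Var U}{a^2}\le\frac{\|\Delta\phi\|_{L^1}}a\,\eta .
\]
If $\eta\le a/32$, then Chebyshev's inequality and \eqref{eq:var} give $\mu(\Phi\ge a/2)\ge1/2$. The left side of \eqref{eq:itolog} is then at least $\sigma^2/(72N)$. In all cases,
\[
\eta\ge\frac{\kappa_0\sigma^2}N,\qquad\kappa_0=\min\Big\{\frac a{32},\ \frac1{72(1+D\|\Delta\phi\|_{L^1}/a)}\Big\}.
\]

Now let $\mu$ be a pure boundary state in which species $i$ is absent. By Proposition \ref{prop:rates}(iii),
\[
r_i(\mu)\ge a_i-\bar U+\gamma=\eta-(a-a_i)-|\gamma|>0 .
\]
Remark \ref{rem:pure} and Theorem \ref{thm:main} give coexistence. The last assertion follows from Lemma \ref{lem:gamma}(ii).
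\end{proof}

\subsection{A Predator-Prey System}\label{ex:pp}
For positive constants $a_1,a_2,b_1,b_2$, consider
\begin{equation}\label{eq:pp}
\begin{aligned}
du_1&=\big[D_1\Delta u_1+u_1(a_1-u_1-b_1u_2)\big]dt,\\
du_2&=\big[D_2\Delta u_2+u_2(b_2u_1-a_2-u_2)\big]dt+u_2\,dW_2 .
\end{aligned}
\end{equation}
This system has no comparison principle. Let $\varrho=a_1b_2-a_2+\gamma_2$. The speed found below agrees with the deterministic one of \cite{DGM} when there is no noise.

\begin{thm}\label{thm:pp}
Let both initial densities be bounded, continuous, and nonzero.
\begin{enumerate}[label=(\roman*)]
\item If $\varrho<0$, then $\sup_x\E u_2(t,x)^\alpha$ decays exponentially for some $\alpha>0$.
\item If $\varrho>0$, coexistence occurs. Let $c_*=2\min\{\sqrt{D_1a_1},\sqrt{D_2\varrho}\}$. For every $c<c_*$ there are $\theta,C>0$ with
\[
\limsup_{t\to\infty}\sup_{|x|\le ct}\Prb\big(\min(u_1,u_2)(t,x)<\delta\big)\le C\delta^\theta\qquad\text{for all }\delta>0.
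\]
\item If $\varrho>0$, the initial densities have compact support, and $c>c_*$, then
\[
\lim_{t\to\infty}\sup_{|x|\ge ct}\Prb\big(\min(u_1,u_2)(t,x)>\delta\big)=0\qquad\text{for all }\delta>0.
\]
\end{enumerate}
\end{thm}

\begin{rem}
At the prey equilibrium, the mean of the linearized predator density grows at rate $a_1b_2-a_2$, whatever the noise. So if $\gamma_2<0$, a criterion based on the mean predicts invasion for a range of parameters in which the predator dies out.
\end{rem}

\begin{proof}
(ii) Fix $|v|<c_*$ and consider the system with both drifts equal to $v$. In a pure state with $u_1\equiv0$, Proposition \ref{prop:rates}(i) gives $a_2\E u_2+\E u_2^2=0$, so $u_2\equiv0$. In a pure state with $u_2\equiv0$ and $u_1>0$, the density $u_1$ is bounded by the last sentence of Lemma \ref{lem:barrier}. Comparison with the logistic ODE, started at a time tending to $-\infty$, gives $u_1\le a_1$. Proposition \ref{prop:rates}(i) then forces $u_1\equiv a_1$.

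Every boundary state is therefore a mixture of the constant states $(0,0)$ and $(a_1,0)$. By Proposition \ref{prop:rates},
\[
r_1(0,0)\ge a_1-\frac{|v|^2}{4D_1}>0,\qquad r_2(a_1,0)\ge\varrho-\frac{|v|^2}{4D_2}>0 .
\]
If the mixture charges $(0,0)$, then $r_1>0$. Otherwise $r_2>0$. So Assumption \ref{as:inv} holds, and Theorem \ref{thm:main} and Corollary \ref{cor:frames} apply.

(i) We apply the maximum principle to the approximations in Proposition \ref{prop:wp}. The prey is bounded by a solution of the logistic ODE, which converges to $a_1$. So for every $\epsilon>0$,
\begin{equation}\label{eq:ppupper}
u_2(t,x)\le C_\epsilon e^{(a_1b_2-a_2+\epsilon)t}\int G_t(x,y)u_2(0,y)\,dy,
\end{equation}
where $G_t$ is the kernel from the proof of Lemma \ref{lem:gamma}. The integral is at most $CZ_t(x)$. Lemma \ref{lem:gamma}(i), with $\epsilon$ and $\alpha$ small, proves (i).

(iii) Let the initial densities be supported in $B_R$. If $c>2\sqrt{D_1a_1}$, then $u_1(t)\le e^{a_1t}e^{tD_1\Delta}u_1(0)$ tends to zero uniformly on $\{|x|\ge ct\}$. Otherwise $c>2\sqrt{D_2\varrho}$. By shear invariance, the integral in \eqref{eq:ppupper} is stochastically dominated by
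\[
C\exp\Big(-\frac{|x|^2-2R|x|}{4D_2t}\Big)Z_t(0).
\]
Lemma \ref{lem:gamma}(i) gives, for $|x|\ge ct$ and large $t$,
\[
\E u_2(t,x)^\alpha\le C_\epsilon\exp\Big(\alpha t\Big[\varrho+\epsilon-\frac{c^2}{4D_2}+\frac{\alpha q_{22}(0)}2\Big]\Big).
\]
The bracket is negative when $\epsilon$ and $\alpha$ are small.
\end{proof}

\begin{thebibliography}{KKMS23}

\bibitem[Ben18]{Ben} M.~Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450.

\bibitem[Che85]{Ch85} P.~Chesson, \emph{Coexistence of competitors in spatially and temporally varying environments: a look at the combined effects of different sorts of variability}, Theor. Popul. Biol. \textbf{28} (1985).

\bibitem[Che00]{Ch00} P.~Chesson, \emph{General theory of competitive coexistence in spatially-varying environments}, Theor. Popul. Biol. \textbf{58} (2000).

\bibitem[Com17]{Com} F.~Comets, \emph{Directed polymers in random environments}, Lecture Notes in Math. 2175, Springer, 2017.

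\bibitem[CV06]{CV} F.~Comets and V.~Vargas, \emph{Majorizing multiplicative cascades for directed polymers in random media}, ALEA \textbf{2} (2006).

\bibitem[CY11]{CY} F.~Comets and N.~Yoshida, \emph{Branching random walks in space-time random environment: survival probability, global and local growth rates}, J. Theoret. Probab. \textbf{24} (2011).

\bibitem[DGM19]{DGM} A.~Ducrot, T.~Giletti, and H.~Matano, \emph{Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem[Dur02]{Dur} R.~Durrett, \emph{Mutual invadability implies coexistence in spatial models}, Mem. Amer. Math. Soc. \textbf{156} (2002).

\bibitem[FS26]{FS} J.~F\"oldes and D.~Stacy, \emph{Stochastic persistence in infinite dimensions}, arXiv:2601.19145.

\bibitem[GM13]{GM} O.~Garet and R.~Marchand, \emph{The critical branching random walk in a random environment dies out}, Electron. Commun. Probab. \textbf{18} (2013).

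\bibitem[HS26]{HS} M.~Hairer and D.~Stacy, \emph{Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing}, arXiv:2607.05097.

\bibitem[HN18]{HN18} A.~Hening and D.~H. Nguyen, \emph{Coexistence and extinction for stochastic Kolmogorov systems}, Ann. Appl. Probab. \textbf{28} (2018).

\bibitem[HN20]{HN20} A.~Hening and D.~H. Nguyen, \emph{The competitive exclusion principle in stochastic environments}, J. Math. Biol. \textbf{80} (2020).

\bibitem[Hof81]{Hof} J.~Hofbauer, \emph{A general cooperation theorem for hypercycles}, Monatsh. Math. \textbf{91} (1981).

\bibitem[Hut84]{Hut} V.~Hutson, \emph{A theorem on average Liapunov functions}, Monatsh. Math. \textbf{98} (1984).

\bibitem[KKMS20]{KKMS} D.~Khoshnevisan, K.~Kim, C.~Mueller, and S.-Y. Shiu, \emph{Phase analysis for a family of stochastic reaction-diffusion equations}, arXiv:2012.12512.

\bibitem[Led01]{Led} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

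\bibitem[Lie96]{Lie} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[MSZ04]{MSZ} J.~Mierczy\'nski, W.~Shen, and X.-Q. Zhao, \emph{Uniform persistence for nonautonomous and random parabolic Kolmogorov systems}, J. Differential Equations \textbf{204} (2004).

\bibitem[RS14]{RS} G.~Roth and S.~J. Schreiber, \emph{Persistence in fluctuating environments for interacting structured populations}, J. Math. Biol. \textbf{69} (2014).

\bibitem[RT05]{RT} C.~Rovira and S.~Tindel, \emph{On the Brownian-directed polymer in a Gaussian random environment}, J. Funct. Anal. \textbf{222} (2005).

\bibitem[SBA11]{SBA} S.~J. Schreiber, M.~Bena\"im, and K.~A.~S. Atchad\'e, \emph{Persistence in fluctuating environments}, J. Math. Biol. \textbf{62} (2011).

\bibitem[Sio58]{Sion} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958).

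\end{thebibliography}

\end{document}
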